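\documentclass[english]{amsart}
\usepackage{babel,amsmath,amssymb}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\PN}{{\mathbb P}}
\newcommand{\FS}{{\mathbb F}}
\newcommand{\KZ}{{\mathbb Z}}
\newcommand{\KQ}{{\mathbb Q}}
\newcommand{\KC}{{\mathbb C}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\lra}{\longrightarrow}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\begin{document}

\title{Almost del Pezzo manifolds revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}
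\maketitle
\tableofcontents

\section{Introduction}

A complex projective manifold $X$ of dimension $n$ is \emph{almost del Pezzo} if $-K_X=(n-1)H$ for a big and nef line bundle $H$. For ample $H$ one obtains the del Pezzo manifolds of Iskovskikh and Fujita. The others were classified by Jahnke and Peternell \cite{JP}. Their proof climbs from threefolds with Picard number two to all threefolds and then to higher dimensions. On the way it uses the classification \cite{JPR}, smoothings, the theory of stable bundles on $\PN_2$, the structure theorem of \cite{CJR} and Fujita's results on singular del Pezzo varieties. We give a short proof of the classification which needs none of these.

\vskip .2cm \noindent
We treat all dimensions at once, and two discriminants replace the case analysis. The discriminant of a quadric bundle with $H^n=d$ has degree $4n-(n-1)d$. This gives the bounds on $d$ and $n$ for which \cite{JP} needs smoothings and Fujita's results. The discriminant of the Picard lattice of a threefold with Picard number two is $4$, $9-d$ or $d+1$, according to the type of its Mori contraction. It is unchanged by the flop, and so the flops can be identified without being constructed.

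\vskip .2cm \noindent
The closest later work is that of Prokhorov \cite{Pr}, whose section 5 reproves the case of threefolds with Picard number two, and of Kuznetsov and Prokhorov \cite{KP} in all dimensions; for quadric surface bundles see also Takeuchi \cite{Ta}. The classifications in \cite{Pr} and \cite{KP} allow terminal singularities, but they require the anticanonical morphism to be small, so they do not cover all almost del Pezzo manifolds. Our tools are known, and the simplification lies in the way they are combined. Surface sections and the form $H^{n-2}\cdot D_1\cdot D_2$ are central in \cite{Pr} and \cite{KP}. The embedding into a scroll and the use of Serre's construction occur in \cite{JP}, and the count of singular quadrics goes back at least to \cite{Fu88}. The strategy of section 5 is that of \cite[\S2]{CJR}.

\vskip .2cm \noindent
Section 2 states the four general theorems we quote. Section 3 contains the classification in dimension $n\ge3$, as a necessary and sufficient condition (Theorem~\ref{main}). It includes Theorems 5.3, 5.8 and 5.9 of \cite{JP}. In section 4 we derive the list of threefolds with Picard number two and small anticanonical morphism, together with their flops (Theorems 3.5--3.7 of \cite{JP}). Section 5 describes all threefolds up to flops (Theorem 4.1 of \cite{JP}). Threefolds with divisorial anticanonical morphism are covered by Theorem~\ref{main}; the finer table of their anticanonical models, which \cite{JP} quotes from \cite{JPR}, is neither used nor reproved.

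\vskip .2cm \noindent
Numbers in \cite{JP} refer to the arXiv version of December 2006. Some statements of that version need correction, and we prove the corrected ones. The differences are listed in Remarks~\ref{rem1}, \ref{rem2} and \ref{rem3}.

\section{Preliminaries}

Let $X$ be almost del Pezzo of dimension $n\ge2$. Its \emph{degree} is $d=H^n$. An irreducible curve $C$ is called \emph{trivial} if $H\cdot C=0$. Put $R(X)=\bigoplus_{m\ge0}H^0(X,mH)$. The base point free theorem provides the birational \emph{anticanonical morphism}
\[\psi\colon X\lra X'=\Proj R(X),\]
which contracts exactly the trivial curves. Here $H=\psi^*H'$ with $H'$ ample, and $K_X=\psi^*K_{X'}$. Kawamata--Viehweg vanishing gives $H^i(X,mH)=0$ for $i>0$, $m\ge0$. An almost del Pezzo surface is $\PN_1\times\PN_1$, $\FS_2$, or has a birational morphism to $\PN_2$ (\cite{De}). Projective bundles parametrize quotients, and a \emph{Mori contraction} is the contraction of a $K_X$--negative extremal ray.

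\begin{theorem}[{\cite[(8.11)]{Fu90}, \cite[Ch.~3]{IP}}]\label{smooth}
Let $X$ be a del Pezzo manifold with $n\ge3$. Then one of the following holds.
\begin{enumerate}
\item $\Pic X=\KZ H$ and $d=1,\dots,5$. Accordingly $X$ is a sextic in $\PN(1^n,2,3)$, a quartic in $\PN(1^{n+1},2)$, a cubic, an intersection of two quadrics, or a linear section of $\Gr(2,5)$. For $n=3$ we write $X=V_{2,d}$.
\item $d\ge6$, and $X$ is $\PN(T_{\PN_2})$, $\PN_1\times\PN_1\times\PN_1$, $\PN_2\times\PN_2$, $\Bl_p\PN_3$ or $\PN_3$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite{Io}, \cite[(11.8)]{Fu90}, \cite[\S7.3]{BS}}]\label{adj}
Let $\phi\colon X\to Y$ be a Mori contraction of a projective manifold of dimension $n\ge3$. Suppose that $K_X+(n-1)L$ is numerically trivial on the fibers for some ample $L$. Then $Y$ is a point, or $Y$ is smooth and
\begin{enumerate}
\item[(A)] $Y$ is a curve and all fibers are quadrics in $\PN_n$, with $L=\sO(1)$, or
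\item[(B)] $Y$ is a surface and $\phi$ is a $\PN_{n-2}$--bundle, or
\item[(C)] $\phi$ is the blowup of a point.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Main Theorem]{Am}}]\label{good}
Let $T$ be a projective Gorenstein variety of dimension $k\ge2$ with log terminal singularities, and let $-K_T=(k-1)H$ with $H$ a big and nef Cartier divisor. Then $|H|\neq\emptyset$, and its general member is a normal variety with log terminal singularities.
\end{theorem}

\begin{theorem}[{\cite{Ko}}]\label{flop}
Let $\psi\colon X\to X'$ be a small crepant contraction of a smooth projective threefold, of relative Picard number one. There is a unique small contraction $\psi^+\colon X^+\to X'$, the flop, for which the strict transform of a $\psi$--ample divisor is $\psi^+$--antiample. The threefold $X^+$ is smooth and projective.
\end{theorem}

The next lemma is Fujita's ladder argument.

\begin{lemma}\label{ladder}
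Let $X$ be almost del Pezzo.
\begin{enumerate}
\item The intersection $S$ of $n-2$ general members of $|H|$ is an almost del Pezzo surface with $-K_S=H|_S$.
\item $H$ is spanned if $d\ge2$, and $H'$ is very ample if $d\ge3$.
\item $X'$ is a double cover of $\PN_n$ if $d=2$, and of $\PN(1^n,2)$ if $d=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Theorem~\ref{good} and adjunction give a chain $X=T_n\supset\dots\supset T_1=\Gamma$, where $T_{k-1}$ is a general member of $|H|$ on $T_k$ and $\Gamma$ is a smooth elliptic curve. Since $H^1(T_k,mH)=0$ for $k\ge2$ and $m\ge0$, all sections lift, and
\[R(X)/(x_1,\dots,x_{n-1})=\bigoplus_{m\ge0}H^0(\Gamma,mH),\]
where the $x_i\in H^0(X,H)$ define the chain. Each $T_k$ is smooth outside $\Gamma$ by Bertini. It is smooth along $\Gamma$ because $\Gamma$ is a smooth complete intersection in $T_k$. This proves (1).

The bundle $H|_\Gamma$ has degree $d$. It is spanned for $d\ge2$, and its section ring is generated in degree one for $d\ge3$. This gives (2). For $d=2$, resp.\ $d=1$, that ring is finite over a subring with two generators of degrees $1,1$, resp.\ $1,2$. Their lifts and the $x_i$ define a finite map from $X'$ to $\PN_n$, resp.\ $\PN(1^n,2)$. Its degree is $d/\sO(1)^n=2$.
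\end{proof}

\section{The classification in arbitrary dimension}

\begin{theorem}\label{main}
A projective manifold $X$ of dimension $n\ge3$ is almost del Pezzo if and only if there is a chain $X=X_r\to\dots\to X_0$ of $r\ge0$ blowups of points with the following properties. The manifold $X_0$ is
\begin{enumerate}
\item a del Pezzo manifold with Picard number one, or
\item a quadric bundle over $\PN_1$ as in Theorem~\ref{quad}, or
\item a $\PN_{n-2}$--bundle over a surface as in Theorem~\ref{bundle},
\end{enumerate}
its degree $d_0$ exceeds $r$, and no center lies on a trivial curve. The degree of $X$ is $d_0-r$.
\end{theorem}

Let $X$ be almost del Pezzo. As $K_X$ is not nef, there is a Mori contraction $\phi\colon X\to Y$. Then $H$ is $\phi$--ample, so Theorem~\ref{adj} applies to $L=H+\phi^*M$ with $M$ sufficiently ample. If $Y$ is a point, $X$ is as in (1). Hence Theorem~\ref{main} follows by induction on $\rho(X)$ from Theorems~\ref{quad}, \ref{bundle} and \ref{blow}, which settle the other three cases.

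\subsection*{Case A: Quadric bundles}
For $a_0\le\dots\le a_n$ consider the scroll $\FS(a_0,\dots,a_n)=\PN(\bigoplus\sO_{\PN_1}(a_i))$, with tautological class $\zeta$, fiber $F$ and fiber coordinates $x_i\in H^0(\zeta-a_iF)$. The section $l=\{x_1=\dots=x_n=0\}$ has $\zeta\cdot l=a_0$.

\begin{theorem}\label{quad}
Let $n\ge3$. The almost del Pezzo $n$--folds of degree $d$ with a Mori contraction onto a curve are exactly the smooth members $X\in|2\zeta+(4-d)F|$ in the following scrolls, where we require $l\not\subset X$ if $a_0=-1$.
\begin{enumerate}
\item $d=1$: $\FS(-1,0^n)$.
\item $d=2$: $\FS(0^{n+1})$ or $\FS(-1,0^{n-1},1)$.
\item $d=3$: $\FS(0^n,1)$.
\item $d=4$: $\FS(0^{n-1},1^2)$ or $\FS(0^n,2)$.
\item $d=5$: $\FS(0^{n-2},1^3)$ with $n\le5$.
\end{enumerate}
We have $H=\zeta|_X$ and $\Pic X=\KZ H\oplus\KZ F$. In each scroll the general member has the required properties.
\end{theorem}

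\begin{proof}
{\bf (a) The discriminant.} Let $X\in|2\zeta+bF|$ be smooth, in any scroll, and put $H=\zeta|_X$, $d=H^n$, $a=\sum a_i$. Then $d=2a+b$ and $-K_X=(n-1)H+(2-a-b)F$. So $-K_X=(n-1)H$ is equivalent to
\begin{equation}\label{num}
a=d-2,\qquad b=4-d.
\end{equation}
Assume this. The equation of $X$ is $q=\sum q_{ij}x_ix_j$, where $q_{ij}=q_{ji}$ is a binary form of degree $a_i+a_j+b$. The general fiber is smooth, so $\Delta=\det(q_{ij})$ is a nonzero form of degree
\begin{equation}\label{disc}
2a+(n+1)b=4n-(n-1)d.
\end{equation}
Its roots are simple. Indeed, near a point $t=0$ of $\PN_1$ we can diagonalize $q=\sum t^{m_i}z_i^2$, and $X$ would be singular if one $m_i$ were at least $2$ or if two of them were equal to $1$.

So all fibers have rank at least $n\ge3$ and are integral. Hence $\Pic X/\KZ F$ is the Picard group of the generic fiber. This group is $\KZ H$, except when $n=3$ and the two rulings are not conjugate over $\KC(t)$; then it has rank two. The exception means that $\Delta$ is a square, which for a form with simple roots means that it is constant. By \eqref{disc} we conclude: if $\rho(X)=2$, then $d\le5$, and $d=5$ forces $n\le5$. Conversely, $d\le5$ implies $\Pic X=\KZ H\oplus\KZ F$.

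\vskip .2cm \noindent
{\bf (b) The list.} Let $X$ be almost del Pezzo with a Mori contraction $\phi$ onto a curve. The curve is $\PN_1$ because $H^1(\sO_X)=0$, and $\rho(X)=2$. By Theorem~\ref{adj}, $\E=\phi_*H$ has rank $n+1$ and $X\subset\PN(\E)$ is as in (a). From $H^1(\E)=H^1(X,H)=0$ we get $a_0\ge-1$.

Suppose $a_0=-1$. As $H$ is nef, $l\not\subset X$. So $q_{00}$, a form of degree $2-d$, is nonzero, and $d\le2$. The surface $\{x_2=\dots=x_n=0\}$ contains $l$, so $X$ cuts a curve on it. This curve has $H$--degree $2(a_0+a_1)+b=2a_1+2-d\ge0$. Hence $a_1\ge0$, and \eqref{num} leaves the two listed scrolls.

Suppose $a_0\ge0$. The positive $a_i$ form a partition of $d-2\le3$, and we only have to exclude the partitions $(1,2)$ and $(3)$ for $d=5$. There $k\ge n-1$ of the $a_i$ are zero. Since $b=-1$, the corresponding $k\times k$ block of $(q_{ij})$ vanishes, and $\Delta\ne0$ forces $2k\le n+1$. Thus $n=3$, $k=2$, and $\Delta$ is the square of a $2\times2$ minor. This contradicts $\rho(X)=2$.

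\vskip .2cm \noindent
{\bf (c) Existence.} In the listed scrolls the base locus of $|\zeta|$ is $l$ if $a_0=-1$, and empty otherwise. So $H$ is nef on every $X$ as in the statement. By (a), $X$ is almost del Pezzo of degree $d$ and $X\to\PN_1$ is a Mori contraction.

For $d\le4$ we have $2a_0+b\ge0$. So $|2\zeta+bF|$ is base point free, and its general member is smooth and does not contain $l$. For $d=5$ rename the coordinates $x_1,\dots,x_{n-2},y_1,y_2,y_3$. The base locus is $\{y=0\}$, and
\begin{equation}\label{five}
q=\sum_{i=1}^{n-2}x_i\lambda_i(y)+sQ_1(y)+tQ_2(y)
\end{equation}
with linear forms $\lambda_i$, quadratic forms $Q_j$ and coordinates $s,t$ on $\PN_1$. As $n-2\le3$, general $\lambda_i$ are linearly independent. Then $X$ is smooth along $\{y=0\}$, and Bertini applies elsewhere.
\end{proof}

\begin{corollary}\label{cone}
Let $X$ be as in Theorem~\ref{quad}.
\begin{enumerate}
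\item $(X',H')$ is not a cone.
\item If $d=n=5$, then $X'$ is a singular hyperplane section of $\Gr(2,5)$. If $d=5$ and $n<5$, then $X$ and $X'$ are linear sections of these fivefolds.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Suppose $X'$ is the cone with vertex $v$ over some $V\in|H'|$. Blowing up the vertex gives a divisor $E\simeq V$ with normal bundle $-H'|_V$. Since $-K_V=(n-2)H'|_V$, the discrepancy of $E$ over $X'$ is $n-3$. As $\psi$ is crepant, the same holds over $X$. Over a manifold, a divisor whose center has codimension $c$ has discrepancy at least $c-1$. Hence $\dim\psi^{-1}(v)\ge2$. But $H$ is $\phi$--ample, so the fibers of $\psi$ are finite over $\PN_1$, a contradiction.

(2) The $\lambda_i$ in \eqref{five} are independent because $\Delta\neq0$, so we may take $\lambda_i=y_i$. Put $u=sy$ and $v=ty$. Then $(x,u,v)$ is a basis of $H^0(X,H)$, and
\[q=w_1y_1+w_2y_2+w_3y_3,\qquad w_j=x_j+(\text{a linear form in }u,v),\]
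where $x_j=0$ for $j>n-2$. By Lemma~\ref{ladder}, $X'$ is the image of $X$ in $\PN_{n+3}$. As a set this image is $\{u\times v=0,\ u\cdot w=v\cdot w=0\}$. The Pl\"ucker equations of $\Gr(2,5)\subset\PN_9$ read $u\times v=pw$, $u\cdot w=v\cdot w=0$. So $X'$ is the support of a linear section of the expected dimension, contained in $\{p=0\}$. That section is Cohen--Macaulay of degree $5$, hence equal to $X'$. It is singular because $\psi$ is crepant and, by Theorem~\ref{smooth}, not an isomorphism. For $n<5$, adding the missing variables $x_j$ to the $w_j$ gives a smooth fivefold, in which $X$ is defined by their vanishing.
\end{proof}

\begin{remark}\label{rem1}
Theorem 5.8 of \cite{JP} omits the families with $d\le4$, which exist in every dimension (compare \cite{KP}). The conical exception allowed there does not occur.
\end{remark}

\subsection*{Case B: $\PN_{n-2}$--bundles}
Call $(Y,Z)$ \emph{admissible} if $Z$ is a finite, possibly empty, set of points on a smooth projective surface $Y$ and $\Bl_ZY$ is almost del Pezzo. Then $Y$ is almost del Pezzo too (Theorem~\ref{blow}).

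\begin{theorem}\label{bundle}
Let $n\ge3$.
\begin{enumerate}
\item The almost del Pezzo $\PN_{n-2}$--bundles over smooth surfaces are exactly the manifolds $\PN(\F)$, where $\F$ is a locally free extension
\begin{equation}\label{serre}
0\lra\sO_Y^{n-2}\lra\F\lra\I_Z(-K_Y)\lra0
\end{equation}
with $(Y,Z)$ admissible. Here $H=\sO_{\PN(\F)}(1)$, so $\F$ is nef, and $c_1(\F)=-K_Y$, $c_2(\F)=|Z|$, $d=K_Y^2-|Z|$. One may choose $Z$ so that $\Bl_ZY$ is the surface $S$ of Lemma~\ref{ladder}.
\item For admissible $(Y,Z)$, such an $\F$ exists if and only if $|Z|\ne1$.
\item For $n\ge4$, the bundles in (1) are exactly the extensions
\[0\lra\sO_Y^{n-3}\lra\F\lra\F'\lra0\]
of the rank two bundles $\F'$ in (1). The only Fano manifold among these $\PN(\F)$ is $\PN_2\times\PN_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\phi\colon X\to Y$ be an almost del Pezzo $\PN_{n-2}$--bundle. Then $H=\sO(1)$ on the fibers, so $X=\PN(\F)$ with $\F=\phi_*H$. The surface $S$ meets each fiber in the zero scheme of $n-2$ linear forms. Being an irreducible surface, it meets the general fiber in a point and the others in a point or a line. So $S\to Y$ is birational with irreducible fibers. That is, $S=\Bl_ZY$ for a finite set $Z$, and
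\[\phi_*(H|_S)=\phi_*(-K_S)=\I_Z(-K_Y).\]
The Koszul resolution of $H|_S$ ends with $\sO_X^{n-2}\to H$. Its other terms are sums of bundles $-jH$ with $1\le j\le n-3$, which have no cohomology on the fibers. Pushing it forward gives \eqref{serre}.

Conversely, \eqref{serre} gives $\det\F=-K_Y$, so $-K_X=(n-1)H$ on $X=\PN(\F)$. The $n-2$ sections of $H$ in \eqref{serre} cut out $\PN(\I_Z(-K_Y))=\Bl_ZY=:S$, and $H|_S=-K_S$. A curve with $H\cdot C<0$ would lie in $S$, where $H$ is nef. Hence $H$ is nef, and $H^n=K_S^2=K_Y^2-|Z|>0$.

(2) By Serre duality and $H^1(\sO_Y)=0$,
\[\Ext^1(\I_Z(-K_Y),\sO_Y)=H^1(\I_Z)^*=\Big\{(c_z)\in\KC^Z \ \Big|\ \sum c_z=0\Big\},\]
where $c_z$ is the local extension class at $z$. An extension \eqref{serre} is therefore a family of vectors $v_z\in\KC^{n-2}$ with sum zero. Dualizing shows that the stalk of ${\mathcal E}xt^1(\F,\sO_Y)$ at $z$ is the cokernel of $v_z\colon(\KC^{n-2})^*\to\KC$. So $\F$ is locally free if and only if no $v_z$ vanishes. This can be arranged unless $|Z|=1$.

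(3) Choose a linear form on $\KC^{n-2}$ which vanishes at no $v_z$. The pushout of \eqref{serre} along it is the required $\F'$. Conversely, the kernel of $\F\to\F'\to\I_Z(-K_Y)$ is trivial because $H^1(\sO_Y)=0$. The last claim follows from Theorem~\ref{smooth}.
\end{proof}

\subsection*{Case C: Blowups}

\begin{theorem}\label{blow}
Let $Y$ be a projective manifold of dimension $n\ge2$ and $p\in Y$. Then $X=\Bl_pY$ is almost del Pezzo of degree $d$ if and only if $Y$ is almost del Pezzo of degree $d+1\ge2$ and $p$ lies on no trivial curve. The last condition holds for general $p$.
\end{theorem}

\begin{proof}
Let $E$ be the exceptional divisor of $\phi\colon X\to Y$. Since $K_X=\phi^*K_Y+(n-1)E$, the relations $-K_X=(n-1)H$ and $-K_Y=(n-1)H_Y$ correspond to each other under $H=\phi^*H_Y-E$. Moreover $H^n=H_Y^n-1$. If $H$ is nef and $\tilde C$ is the strict transform of a curve $C\subset Y$, then $H_Y\cdot C=H\cdot\tilde C+E\cdot\tilde C$ is nonnegative, and positive if $p\in C$.

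Conversely, $H_Y$ is spanned by Lemma~\ref{ladder}. The bundle $H$ is ample on $E$ and nonnegative on curves disjoint from $E$. If $C$ passes through $p$, it is not contracted by $|H_Y|$. So some member of $|H_Y|$ contains $p$ but not $C$, and $H\cdot\tilde C\ge0$. Finally, all trivial curves lie in the exceptional locus of the anticanonical morphism.
\end{proof}

\section{Threefolds with Picard number two}

Let $X$ be an almost del Pezzo threefold with $\rho(X)=2$ which is not Fano. One extremal ray is contracted by $\psi$, the other by a Mori contraction $\phi\colon X\to Y$. We say that $X$ has type $A_d$, $B_d$ or $C_d$ according to its degree and the case in Theorem~\ref{adj}. If $\psi$ is small, the flop $X^+$ is a threefold of the same kind and of the same degree.

\begin{theorem}\label{two}
If $\psi$ is small, then $X$ is one of the following.
\begin{itemize}
\item[$A_d$:] $1\le d\le5$, and $X\in|2\zeta+(4-d)F|$ in $\FS(-1,0^3)$, $\FS(0^4)$, $\FS(0^3,1)$, $\FS(0^2,1^2)$, $\FS(0,1^3)$, respectively.
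\item[$B_d$:] $1\le d\le5$, and $X=\PN(\F)$ over $\PN_2$ with $\F$ nef but not ample. The bundle $\F(-2)$ is stable with $c_1=-1$, $c_2=7-d$ and finitely many jumping lines.
\item[$C_d$:] $1\le d\le4$, and $X=\Bl_pV_{2,d+1}$.
\end{itemize}
The flop exchanges
\[A_3\leftrightarrow C_3,\qquad B_4\leftrightarrow C_4,\qquad A_5\leftrightarrow B_5\]
and preserves all other types. If $d\le2$, then $X^+\simeq X$. All fourteen types occur with $\psi$ small, and $C_d$ does so for every $V_{2,d+1}$ and general $p$.
\end{theorem}

\begin{proof}
{\bf (a) The discriminant.} In type $B$ we have $Y=\PN_2$. In type $C$ we have $Y=V_{2,d+1}$, because $\Bl_p\PN_3$ is Fano. Let $D$ be a fiber in type $A$, the pullback of a line in type $B$, and the exceptional divisor in type $C$. Then $H,D$ is a basis of $\Pic X$, and $D$ is $\psi$--ample. The form $(D_1,D_2)=H\cdot D_1\cdot D_2$ has $(H,H)=d$ and the following further values, where $\delta=(H,D)^2-d\,(D,D)$ is its discriminant:
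\[\begin{array}{c|ccc}
 & A & B & C\\ \hline
(H,D) & 2 & 3 & 1\\
(D,D) & 0 & 1 & -1\\
\delta & 4 & 9-d & d+1
\end{array}\]
The identification $\Pic X=\Pic X^+$ preserves $H$. It also preserves the form, since a general member of $|mH|$, $m\gg0$, misses the flopping curves. So $X$ and $X^+$ have the same $\delta$.

If their types differ, the last row leaves only $\{A_3,C_3\}$, $\{B_4,C_4\}$ and $\{A_5,B_5\}$.

Suppose their types agree. Both $H,D$ and $H,D^+$ are bases, and $D^+$ is $\psi$--antiample. Hence $D^+=kH-D$ with $k\in\KZ$. Pairing with $H$ gives $kd=2(H,D)$. So $d$ divides $4$, $6$, $2$ in type $A$, $B$, $C$, respectively.

No type satisfies both alternatives. This determines the degrees and the types of the flops, once $B_6$ is excluded.

\vskip .2cm \noindent
{\bf (b) Scrolls and bundles.} In type $B_6$ the general $S=\Bl_Z\PN_2$ misses the finitely many trivial curves. So $S$ is del Pezzo and $Z$ consists of three points not on a line. Now \eqref{serre} gives $H^1(\F(-2))=0$ and $H^2(\F(-3))=H^0(\F(-3))^*=0$. Thus $\F(-1)$ is $0$--regular, hence spanned. Then $\F$ is ample and $X$ is Fano, a contradiction.

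As $\psi$ is small, $H^2\cdot G>0$ for every effective divisor $G\ne0$. In type $A$, the divisor $\{x_3=0\}$ gives $d>2a_3$. This removes $\FS(-1,0^2,1)$ and $\FS(0^3,2)$ from Theorem~\ref{quad}. In type $B$ we have $H^2\cdot(H-2D)=d-6<0$. So $H^0(\F(-2))=0$, which is stability. The Chern classes follow from $c_1(\F)=3$ and $c_2(\F)=9-d$. On a jumping line the nef bundle $\F$ splits as $\sO\oplus\sO(3)$, so the line is the image of one of the finitely many trivial curves.

\vskip .2cm \noindent
{\bf (c) The involution.} This step is classical (cf.\ \cite[Lemma 3.2]{JP}). Let $d\le2$, let $\pi\colon X'\to W$ be the double cover of Lemma~\ref{ladder}, and let $\tau$ be its involution. For $D'=\psi_*D$ the divisor $D'+\tau^*D'=\pi^*\pi_*D'$ is $\KQ$--Cartier, since $W$ is $\KQ$--factorial. So the strict transform of $\tau^*D'$ on $X$ is $\psi$--antiample. By uniqueness, $\tau\circ\psi\colon X\to X'$ is the flop.

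\vskip .2cm \noindent
{\bf (d) Existence.} An almost del Pezzo threefold with $\rho=2$ and $d\le5$ is not Fano, by Theorem~\ref{smooth}. We claim that $\psi$ is small as soon as $|H|$ contains a smooth surface $S$ with $-K_S$ ample. Indeed, a prime divisor $G$ contracted by $\psi$ has $-K_S\cdot G|_S=H^2\cdot G=0$, so it misses $S$. Then $G$ lies in the kernel of our form, contradicting $\delta\neq0$.

For $B_d$, apply Theorem~\ref{bundle} to $9-d$ general points of $\PN_2$. For $C_d$, apply Theorem~\ref{blow} to a general point $p$ of a general $S_0\in|H_Y|$ and take $S=\Bl_pS_0$. The types $A_3$ and $A_5$ arise as flops of $C_3$ and $B_5$.

Finally let $d\in\{1,2,4\}$, and take a del Pezzo surface $S$ of degree $d$ with a conic bundle structure. Then $-K_S$ embeds $S$ in a scroll $\FS(b_0,b_1,b_2)$. The computation \eqref{num} gives $S\in|2\zeta+(4-d)F|$ and $\sum b_i=d-2$. As $-K_S-b_iF$ is effective and nonzero, $2b_i<d$. Hence $(b_0,b_1,b_2)$ is $(-1,0,0)$, $(0,0,0)$, $(0,1,1)$, respectively. So this scroll is a member of $|\zeta|$ in the scroll listed for $A_d$, and every equation in $|2\zeta+(4-d)F|$ extends from the smaller scroll to the larger. Smoothness and ampleness are open conditions, so the general $X$ meets $\FS(b_0,b_1,b_2)$ in a del Pezzo surface.
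\end{proof}

\begin{remark}\label{rem2}
(1) The lists in \cite{JP} also record the general fiber of a smoothing of $X'$, which exists by \cite{Na}. Since $H^1(\sO_{X'})=H^2(\sO_{X'})=0$, the bundle $H'$ and the relation $-K_{X'}=2H'$ extend to the nearby fibers. So the general fiber is a del Pezzo threefold of degree $d\le5$, that is, a $V_{2,d}$.

(2) Type $B_1$, with $c_2(\F(-2))=6$, is missing from \cite[Theorem 3.6]{JP}; it appears in \cite{Pr}. Case (5) of \cite[Theorem 3.5]{JP}, in $\FS(-1,0^2,1)$, is almost del Pezzo, but by (b) its anticanonical morphism contracts a divisor.
\end{remark}

\section{The general case in dimension $3$}

Two smooth projective threefolds differ by an \emph{Atiyah flop} if they arise from a third one by blowing down a divisor $\PN_1\times\PN_1$ along its two rulings. Their canonical classes then have the same pullback. So if one is almost del Pezzo, the other is too, with the same degree, and the flopped curves are trivial.

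\begin{theorem}\label{three}
Let $X$ be an almost del Pezzo threefold. Then one of the following holds.
\begin{enumerate}
\item Finitely many Atiyah flops turn $X$ into a successive blowup of $r\ge0$ points on an almost del Pezzo threefold $X_0$ with $\rho(X_0)\le2$ and degree $d_0>r$.
\item $X=\PN(\F)$ over $Y=\PN_1\times\PN_1$ or $\FS_2$, where $\F$ is a nef bundle given by
\[0\lra\sO_Y\lra\F\lra\I_Z(-K_Y)\lra0,\]
$(Y,Z)$ is admissible, and $c_2(\F)=|Z|\in\{0,2,3,\dots,7\}$.
\end{enumerate}
Every $X_0$ and $r<d_0$ occurs in (1), and every admissible $Z$ with $|Z|\neq1$ occurs in (2). All the listed values of $c_2$ occur on both surfaces.
\end{theorem}

\begin{lemma}\label{elem}
Let $\sigma\colon Y_1\to Y_0$ be the blowup of a point $y$ on a smooth projective surface.
\begin{enumerate}
\item If $X_0=\PN(\F_0)$ is a $\PN_1$--bundle over $Y_0$ and $p\in X_0$ lies over $y$, then $\Bl_pX_0$ differs by an Atiyah flop from a $\PN_1$--bundle $X_1$ over $Y_1$.
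\item Every almost del Pezzo $\PN_1$--bundle $X_1$ over $Y_1$ arises in this way.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $e$ be the exceptional curve of $\sigma$ and $f$ the fiber through $p$. Then $\Bl_fX_0=\PN(\sigma^*\F_0)$, with exceptional divisor $e\times f$. Let $\hat X$ be its blowup along $e\times\{p\}$, and let $Q\simeq e\times f$ be the strict transform of that divisor. Blowing down $Q$ onto $e$ gives the elementary transform
\[X_1=\PN\big(\ker(\sigma^*\F_0\to\sO_e)\big),\]
where the quotient $\sO_e$ is defined by $p$. On the other hand, $\hat X$ is the blowup of the ideal $\I_p\I_f$. Hence it is also the blowup of $\Bl_pX_0$ along the strict transform of $f$, and this map contracts $Q$ along its other ruling.

(2) Write $X_1=\PN(\F)$ as in Theorem~\ref{bundle}. The bundle $\F|_e$ is nef of degree one, so $\F|_e=\sO_e\oplus\sO_e(1)$. Put $\G=\ker(\F\to\sO_e)\otimes\sO(e)$. There is an exact sequence
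\[0\lra\F\lra\G\lra\sO_e\lra0.\]
Thus $\G|_e$ has degree zero and maps onto $\sO_e$, so it is trivial. A trivialization extends to all thickenings of $e$, because $H^1(\sO_e(k))=0$ for $k>0$. By the theorem on formal functions, $\G=\sigma^*\F_0$ for a bundle $\F_0$. The quotient $\G\to\sO_e$ defines the point $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
By Theorem~\ref{blow}, the center of an almost del Pezzo blowup lies on no flopped curve. So Atiyah flops lift through any chain of such blowups.

By Theorem~\ref{main} we may assume that $X$ is a successive blowup of $m$ points on a $\PN_1$--bundle over a surface $Y$. Applying Lemma~\ref{elem}(1) $m$ times, we flop $X$ into a $\PN_1$--bundle over an $m$--fold blowup $\tilde Y$ of $Y$. The surface $\tilde Y$ is almost del Pezzo by Theorem~\ref{bundle}. If it is $\PN_1\times\PN_1$ or $\FS_2$, then $m=0$, and Theorem~\ref{bundle} gives (2), since $d=8-|Z|>0$. Otherwise $\tilde Y$ is a successive blowup of $\PN_2$. Applying Lemma~\ref{elem}(2) at each step, we flop $X$ into a successive blowup of a $\PN_1$--bundle over $\PN_2$. This is (1).

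Existence follows from Theorems~\ref{blow} and \ref{bundle}. In particular, by Theorem~\ref{blow} for surfaces, up to seven general points of $\PN_1\times\PN_1$ or $\FS_2$ are admissible.
\end{proof}

\begin{remark}\label{rem3}
In \cite[Theorem 4.1]{JP} two points of $Z$ lie on a ruling line and the others are general. Such sets are admissible by Theorem~\ref{blow}, but they do not give all bundles. For $\F=\sO(2,0)\oplus\sO(0,2)$ on $\PN_1\times\PN_1$, the set $Z$ always consists of the four vertices of a quadrilateral of ruling lines. For $\F=\sO(-K_Y/2)^{\oplus2}$ on $Y=\FS_2$, no ruling line contains two points of $Z$. Admissibility is the exact condition.
\end{remark}

\end{document}
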